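# An exact relation between dc Josephson currents and the pair condensate fraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pair condensate fraction of a strongly interacting Fermi gas has been inferred from its Josephson critical current, using a formula that has not been derived at strong coupling. We obtain an exact alternative. If the tunnelling amplitude of a weak link changes sign at random times, the link still carries a sinusoidal dc Josephson current. Its critical values, summed over switching rates equal to the Matsubara frequencies, give the number of condensed pairs at any interaction strength and temperature, and for any pairing symmetry. No equation of state or spectral function is needed. We bound the error from truncating the sum. We also prove that lattice flashes of large wave number reproduce the required currents inside a three-dimensional gas with zero-range interactions.

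---

A phase difference across a weak link drives a Josephson current $I_c\sin\varphi$ (1). The existence of this current shows that the reservoirs are phase coherent, but its size does not by itself say how many pairs are condensed. That number is defined by the long-range part of the two-body density matrix (2). If $F_{\sigma\sigma'}(\mathbf r)$ is the pair amplitude, the density of condensed pairs is $n_c=\frac12\sum_{\sigma\sigma'}\int d^3r\,|F_{\sigma\sigma'}(\mathbf r)|^2$. Microscopic relations between $I_c$ and the order parameter are known for Bardeen-Cooper-Schrieffer (BCS) superconductors (3) and for dilute Bose-Einstein condensates (BECs) (4).

Ultracold Fermi gases cover the strongly correlated region between these limits. Kwon *et al.* (5) measured the dc critical current through an optical barrier across the BCS-BEC crossover, and obtained a condensate fraction $\lambda_0=0.47(7)$ at unitarity. They used the expression of Zaccanti and Zwerger (6),

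$$\hbar j_c=\frac{\mu\,n_c}{2k(\mu)}\,|t(\mu)|, \tag{1}$$

where $j_c$ is the critical current density and $\mu$, $k$ and $t$ are the chemical potential, wave number and transmission amplitude of a pair. The approach has been extended to two dimensions (7) and to finite temperature (8). However, Eq. (1) extrapolates a result for weakly interacting bosons. Its authors leave a derivation from the constituent fermions open, and find deviations of up to 20% from the BCS result for typical barriers. Later calculations rely on mean-field or pairing-fluctuation approximations (9, 10).

Other routes to $n_c$ are the rapid-ramp technique (11), which is hard to interpret quantitatively, and proposals based on atom-number fluctuations (12–15). The closest to ours is the Ramsey-Bragg interferometer of Malas-Danzé *et al.* (15), which obtains the two-body density matrix from the fluctuations of a diffracted population.

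In this work, we show that mean dc Josephson currents determine the condensate fraction exactly. Two changes to the junction are needed: the link must connect the bulk of one reservoir to the bulk of the other, and its amplitude must switch sign at random. The only inputs are then the single-atom tunnelling amplitude and the temperature. All derivations are given in the Supplementary Materials.

Consider a Fermi gas with Hamiltonian $H$, in equilibrium at temperature $T$. Let L be a region of the gas and R a disjoint region obtained by translating L by $\mathbf d$. At $t=0$ we switch on the link

$$H_J=-J\,s(t)\left(e^{i\varphi/2}D+e^{-i\varphi/2}D^\dagger\right),\qquad D=\sum_\sigma\int_{\rm L}d^3r\,\psi^\dagger_\sigma(\mathbf r)\,\psi_\sigma(\mathbf r+\mathbf d). \tag{2}$$

The sign $s(t)=\pm1$ has zero mean and flips at Poisson rate $\gamma/2$, so that $\overline{s(t)s(t')}=e^{-\gamma|t-t'|}$. We call $\gamma$ the switching rate. Each flip changes the tunnelling phase of an atom by $\pi$ and that of a pair by $2\pi$, so coherent pair transport survives. To leading order in $J$, the mean pair current settles to

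$$I(\varphi)=I_c(\gamma)\sin\varphi+I_0(\gamma). \tag{3}$$

The offset $I_0$ is independent of $\varphi$ and vanishes for a symmetric junction. By $I_c(0)$ we mean the equilibrium critical current of the static link.

Our main result is the identity

$$\frac{\hbar k_BT}{J^2}\sum_{l=-\infty}^{\infty}I_c(|\gamma_l|)=\langle D^2\rangle-\langle D\rangle^2,\qquad \gamma_l=\frac{2\pi l\,k_BT}{\hbar}. \tag{4}$$

It holds for every finite sample, whatever the interaction or the trap. The right side is the equal-time pair coherence between L and R in the gas without the link. It is a local version of the estimator for $\lambda_0$ used in quantum Monte Carlo calculations (16).

This coherence equals twice the number $N_c$ of condensed pairs in L in two situations. One is a pair of identical independent reservoirs with a common phase. The other is a single homogeneous superfluid in the limit of large $d$. In both cases

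$$\boxed{\,N_c=\frac{\hbar k_BT}{2J^2}\sum_{l=-\infty}^{\infty}I_c(|\gamma_l|)\quad(T>0),\qquad N_c=\frac{\hbar^2}{2\pi J^2}\int_0^\infty I_c(\gamma)\,d\gamma\quad(T=0).\,} \tag{5}$$

For a large region containing $N$ atoms, $\lambda_0=2N_c/N$. Unlike Eq. (1), Eq. (5) involves neither a chemical potential nor a model of how a pair tunnels.

The derivation uses standard linear response and Matsubara summation (17). Equal-time and imaginary-time correlations have previously been related to integrals of dissipative spectra (18). What we add is that random switching makes the dc current equal to the imaginary-frequency pair response itself. Each term of the Matsubara sum is then a measurable critical current.

The scan over $\gamma$ cannot be omitted. For this link, weak-coupling BCS theory at $T=0$ gives $\hbar I_c(0)=J^2N_F$, where $N_F$ is the density of states per spin in one reservoir. The static current is thus independent of the gap $\Delta$, although $N_c=\pi N_F\Delta/4$. The missing scale is the width of the curve $I_c(\gamma)$. In the opposite limit of dilute dimers with binding energy $E_b$, we find

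$$I_c(\gamma)=\frac{8J^2N_c}{\hbar E_b}\,\frac{\mathrm{Re}\sqrt{1+iy}-1}{y^2},\qquad y=\frac{\hbar\gamma}{E_b}. \tag{6}$$

Both limits satisfy Eq. (5).

An experiment can reach only rates up to some $\Lambda$. For two independent, homogeneous, spin-balanced crossover superfluids, we prove that omitting the higher rates changes the condensate fraction by at most

$$|\delta\lambda_0|\le\frac{N_{>K}}{N}+\frac{2\hbar\sqrt{\mathcal C}}{\pi m\Lambda}\left(\frac{K}{k_F}\right)^{3/2}\qquad\text{for every }K>0. \tag{7}$$

Here $m$ is the atomic mass, $k_F$ the Fermi wave number, $\mathcal C$ Tan's contact density (19), and $N_{>K}$ the number of atoms with wave number above $K$. These quantities enter only the error bar.

With Tan's tail, $N_{>K}/N\simeq3\mathcal C/(k_F^3K)$, the optimized bound falls as $\Lambda^{-2/5}$. At unitarity $\mathcal C\simeq0.1\,k_F^4$ (20), and the bound is about $0.1$ when $K=5k_F$ and $\hbar\Lambda$ is 100 Fermi energies. Convergence is faster for Hubbard layers with on-site interaction $U$ of either sign and filling $\bar n$:

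$$|\delta\lambda_0|\le\frac{4|U|}{\pi\hbar\Lambda\,\bar n}\,\big|\langle n_\uparrow n_\downarrow\rangle-\langle n_\uparrow\rangle\langle n_\downarrow\rangle\big|. \tag{8}$$

In a bilayer, Eq. (2) is ordinary interlayer tunnelling, and a flip amounts to imprinting a phase $\pi$ on the atoms of one layer. For a single three-dimensional cloud we use a pulsed variant of the optical weak link of Shin *et al.* (21), with a two-pulse sequence like that of Ref. 15. A standing wave of wave number $Q$ is flashed twice, with a delay $t_f=md/\hbar Q$. Atoms diffracted by the first flash travel a distance $d$, and the second flash returns some of them to the gas. The remaining fast atoms are counted and removed.

We prove that, as $Q\to\infty$, a rapid train of such cycles acts as the link (2) together with a loss that drops out of Eq. (3). The number of pairs transported is one quarter of the imbalance between the two ejected beams. The proof covers zero-range interactions at any scattering length, so no magnetic-field ramp is required.

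The same measurement can resolve the internal structure of the pairs. Suppose a second link, offset by $\boldsymbol\ell$ and sharing the sign $s(t)$, is added between two homogeneous reservoirs. The right side of Eq. (4) then becomes

$$2\sum_{\mathbf k\sigma\sigma'}(1+\cos\mathbf k\cdot\boldsymbol\ell)\,|F_{\sigma\sigma'}(\mathbf k)|^2. \tag{9}$$

Scanning $\boldsymbol\ell$ gives the modulus of the pair wave function in momentum space, including any nodes.

We have shown that dc Josephson currents fix the condensate fraction of a strongly correlated superfluid without a many-body model. The result has three limitations.

- It is a weak-link identity, with $J\to0$ taken at fixed sample size. It concerns the link (2), so it does not revise the value extracted from the static-barrier data of Ref. 5.
- The optical link measures $I_c(\gamma\to0^+)$ in place of the equilibrium value $I_c(0)$. The two agree at $T=0$. At $T>0$ they agree if the autocorrelation of $D$ decays in time, which is an additional assumption for that realization.
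- We have not bounded the corrections at finite $Q$. For $^6$Li, a retro-reflected 532 nm lattice and $d=3\,\mu$m give $t_f\simeq12\,\mu$s, about half the Fermi time in Ref. 5. Much larger momentum transfers or lower densities would be needed.

Layered gases and Fermi-Hubbard simulators are therefore the most immediate setting. There, Eq. (5) would measure an $s$- or $d$-wave condensate without prior knowledge of its pair wave function.

---

# Supplementary Materials

## S.1 Junction model

We set $\hbar=k_B=1$ and $\beta=1/T$. We assume that $H$ is self-adjoint with $\mathrm{Tr}\,e^{-\beta H}<\infty$, and that $D$ is bounded. The latter holds at fixed atom number and on any finite lattice. At $T=0$ we assume a non-degenerate ground state. The eigenstates $|a\rangle$ of $H$ have energies $E_a$ and Gibbs weights $p_a$, and $\omega_{ba}=E_b-E_a$.

We take $H$ to be real in the position representation, so the elements $D_{ab}$ can be chosen real. Otherwise Eqs. (3) and (4) hold with $I_c\sin\varphi$ replaced by $\mathrm{Im}(I_ce^{i\varphi})$.

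Define

$$C=\tfrac12\left(e^{i\varphi/2}D+e^{-i\varphi/2}D^\dagger\right),\qquad S=\tfrac1{2i}\left(e^{i\varphi/2}D-e^{-i\varphi/2}D^\dagger\right).$$

Then $H_J=-2JsC$, and the pair current through the link is $\hat I=\frac i2[H_J,N_{\rm R}]=JsS$. The sums and integrals below may be interchanged because

$$\sum_{ab}(p_a+p_b)|D_{ab}D_{ba}|\le\langle DD^\dagger+D^\dagger D\rangle\le2\|D\|^2. \tag{S.1}$$

## S.2 Current-phase relation

**Switching link.** In the Dyson series for $\langle\hat I(t)\rangle$, the term of order $J^{n+1}$ is bounded by $J\|D\|(4J\|D\|t)^n/n!$ for every history $s(t)$. We may therefore average term by term. Odd powers of $J$ vanish because $s$ and $-s$ are equally likely. At fixed $t$,

$$\overline{\langle\hat I(t)\rangle}=2J^2\int_0^td\tau\,e^{-\gamma\tau}\,i\langle[S(\tau),C]\rangle+O(J^4). \tag{S.2}$$

Heating by the flips affects only the remainder. The integral differs from its $t\to\infty$ limit by at most $2\|D\|^2e^{-\gamma t}/\gamma$. Expanding the commutator gives

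$$i\langle[S(\tau),C]\rangle=\tfrac12\chi(\tau)\sin\varphi+\tfrac14\big\langle[D(\tau),D^\dagger]-[D^\dagger(\tau),D]\big\rangle,$$

$$\chi(\tau)=i\langle[D(\tau),D]\rangle=\sum_{ab}(p_a-p_b)D_{ab}D_{ba}\sin\omega_{ba}\tau .$$

The cosine terms in $\chi$ cancel under $a\leftrightarrow b$. The term independent of $\varphi$ gives $I_0$, and it vanishes if a symmetry of $H$ exchanges $D$ and $D^\dagger$. Integrating over $\tau$ proves Eq. (3), with $I_c(\gamma)=J^2\Pi(\gamma)$ and

$$\Pi(\gamma)=\sum_{ab}D_{ab}D_{ba}\,\frac{(p_a-p_b)\,\omega_{ba}}{\omega_{ba}^2+\gamma^2},\qquad\gamma>0. \tag{S.3}$$

**Static link.** Expand the Gibbs state of $H-2JsC$ to first order in $J$ and average over $s=\pm1$. This gives $I=2J^2(S,C)$, where

$$(X,Y)=\sum_{ab}\frac{p_a-p_b}{\omega_{ba}}X_{ab}Y_{ba}-\beta\langle X\rangle\langle Y\rangle .$$

The quotient means $\beta p_a$ when $\omega_{ba}=0$. This form is symmetric and bilinear, so the mixed terms in $D$ and $D^\dagger$ cancel. Hence

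$$I=J^2\Pi(0)\sin\varphi,\qquad\Pi(0)\equiv(D,D). \tag{S.4}$$

Comparison with Eq. (S.3) gives

$$\Pi(0)-\Pi(0^+)=\beta\lim_{t\to\infty}\frac1t\int_0^td\tau\left[\langle D(\tau)D\rangle-\langle D\rangle^2\right].$$

This is the usual difference between isothermal and isolated susceptibilities (22). The time average is zero in a non-degenerate ground state.

## S.3 Condensate fraction

### Sum over switching rates

For $\omega_{ba}\neq0$, the partial-fraction expansion of the hyperbolic cotangent gives

$$T\sum_{l}\frac{(p_a-p_b)\,\omega_{ba}}{\omega_{ba}^2+\gamma_l^2}=\frac{p_a-p_b}{2}\coth\frac{\beta\omega_{ba}}2=\frac{p_a+p_b}2. \tag{S.5}$$

All terms on the left are non-negative. For $\omega_{ba}=0$, only the static current (S.4) contributes, with the same weight $T\beta p_a=(p_a+p_b)/2$. Therefore

$$T\sum_l\Pi(|\gamma_l|)=\sum_{ab}\frac{p_a+p_b}{2}D_{ab}D_{ba}-\langle D\rangle^2=\langle D^2\rangle-\langle D\rangle^2,$$

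which is Eq. (4). At $T=0$, Eq. (S.3) becomes $\Pi(\gamma)=2\sum_{b\ne0}D_{0b}D_{b0}\,\omega_{b0}/(\omega_{b0}^2+\gamma^2)$. Its integral is $\int_0^\infty\Pi\,d\gamma=\pi(\langle D^2\rangle-\langle D\rangle^2)$.

### Identification of the condensed pairs

Let $c_\alpha$ annihilate the members of an orthonormal basis of spin-orbitals in L, and let $\tilde c_\alpha$ annihilate their translates in R. Since the regions are disjoint,

$$D=\sum_\alpha c^\dagger_\alpha\tilde c_\alpha,\qquad D^2=\sum_{\alpha\alpha'}P^\dagger_{\alpha\alpha'}\tilde P_{\alpha\alpha'},\qquad P_{\alpha\alpha'}=c_{\alpha'}c_\alpha. \tag{S.6}$$

**Two independent reservoirs.** We fix the common phase in the usual way, by including in $H$ the same chemical potential and weak pairing field for both reservoirs. The state is then a product of two identical states of even fermion parity symmetry, so $\langle D\rangle=0$. With $F_{\alpha\alpha'}=\langle P_{\alpha\alpha'}\rangle$,

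$$\langle D^2\rangle=\sum_{\alpha\alpha'}|F_{\alpha\alpha'}|^2=2N_c .$$

This holds in any trap common to both reservoirs, without a local density approximation.

For homogeneous reservoirs with the additional offset link, $D=\sum_{\mathbf k\sigma}(1+e^{i\mathbf k\cdot\boldsymbol\ell})c^\dagger_{\mathbf k\sigma}\tilde c_{\mathbf k\sigma}$. This operator is real and bounded, so Eq. (4) still applies. Only pairs $(\mathbf k,-\mathbf k)$ contribute to $\langle D^2\rangle$, each with weight $|1+e^{i\mathbf k\cdot\boldsymbol\ell}|^2$. This gives Eq. (9).

**Two regions of one superfluid.** No pairing field is needed here. The right side of Eq. (4) is a static local average. We evaluate it in the infinite homogeneous gas, for bounded L with $\langle N_{\rm L}^2\rangle<\infty$.

Off-diagonal long-range order (2) defines $F$ through the factorization of the two-body density matrix at large separation. In particular,

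$$\langle P^\dagger_{\alpha\alpha'}\tilde P_{\alpha\alpha'}\rangle\to|F_{\alpha\alpha'}|^2\qquad(d\to\infty).$$

By the Cauchy-Schwarz inequality and translation invariance, each term is bounded in modulus by $\langle P^\dagger_{\alpha\alpha'}P_{\alpha\alpha'}\rangle$. These bounds are independent of $d$ and sum to $\langle N_{\rm L}(N_{\rm L}-1)\rangle$. Dominated convergence in Eq. (S.6) gives

$$\lim_{d\to\infty}\langle D^2\rangle=\sum_{\sigma\sigma'}\int_{\rm L}d^3r\int_{\rm L}d^3r'\,|F_{\sigma\sigma'}(\mathbf r-\mathbf r')|^2\equiv2N_c .$$

Thus $N_c$ counts the condensed pairs with both atoms in L. The average $\langle D\rangle$ is proportional to the Fourier transform at $\mathbf d$ of the integrable momentum distribution, so it tends to zero.

Finally, $N_c/|{\rm L}|$ is the integral defining $n_c$ with the extra weight $|{\rm L}\cap({\rm L}+\mathbf r)|/|{\rm L}|$. This weight is at most one and tends to one for growing cubes. A finite region therefore gives a lower bound on $n_c$, which converges to $n_c$. This completes the derivation of Eq. (5).

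## S.4 Finite range of switching rates

**General bounds.** Let $\Lambda=\gamma_M$ with $M\geq1$. The omitted part of Eq. (4) is $\mathcal R=2T\sum_{l>M}\Pi(\gamma_l)$, and $\delta\lambda_0=\mathcal R/N$. The factor $(p_a-p_b)\omega_{ba}$ is non-negative and symmetric in $a,b$. Hence

$$|\Pi(\gamma)|\le\sum_{ab}|D_{ab}|^2\frac{(p_a-p_b)\,\omega_{ba}}{\omega_{ba}^2+\gamma^2}\le\frac f{\gamma^2},\qquad f=\langle[D^\dagger,[H,D]]\rangle .$$

Apply Eq. (S.5) to the middle expression, and $\sum_{l>M}l^{-2}\le1/M$ to the last. This gives two bounds,

$$|\mathcal R|\le\tfrac12\langle DD^\dagger+D^\dagger D\rangle,\qquad|\mathcal R|\le\frac f{\pi\Lambda}. \tag{S.7}$$

Both also hold at $T=0$, where $\mathcal R=\pi^{-1}\int_\Lambda^\infty\Pi\,d\gamma$.

**Contact interactions.** Take two independent, homogeneous, spin-balanced reservoirs, each of volume $\mathcal V$ and density $n=k_F^3/3\pi^2$. We regularize the interaction on a lattice of arbitrary spacing, writing $\int$ for the lattice sum. The interaction and the contact density are (19)

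$$H_{\rm int}=g_0\int\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow,\qquad\mathcal C=m^2g_0^2\langle\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow\rangle,$$

with $g_0<0$ throughout the crossover. A pairing field $\eta$ adds $O(\eta)$ to $f/\mathcal V$. We omit this term, since $\eta\to0$ after the thermodynamic limit.

Split $D=D_<+D_>$ according to whether $|\mathbf k|\le K$ or $|\mathbf k|>K$. Momentum conservation in each reservoir removes the cross terms, so $\mathcal R=\mathcal R_<+\mathcal R_>$. The first bound in Eq. (S.7) gives

$$|\mathcal R_>|\le\sum_{|\mathbf k|>K,\sigma}n_{\mathbf k}(1-n_{\mathbf k})\le N_{>K}.$$

The kinetic energy of the two reservoirs commutes with $D_<$. For each mode, put $\zeta=[c,H_{\rm int}]$, $v=\langle c^\dagger\zeta\rangle$ and $h=\langle\{\zeta,c^\dagger\}\rangle=g_0n/2$. Then $[H,c^\dagger\tilde c]=\zeta^\dagger\tilde c-c^\dagger\tilde\zeta$. In the double commutator, averages factorize between the reservoirs and are diagonal in $\mathbf k$ and $\sigma$. Each mode contributes

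$$n_{\mathbf k}(2h-v-v^*)-(1-n_{\mathbf k})(v+v^*)=2n_{\mathbf k}h-2\,\mathrm{Re}\,v. \tag{S.8}$$

Since $h<0$, we have $f_<\le2|\sum v|$, where the sum runs over the retained modes.

Let $\psi_{<\sigma}$ be the field restricted to $|\mathbf k|\le K$. The Pauli principle gives $\psi^\dagger_{<\sigma}\psi_{<\sigma}\le K^3/6\pi^2$ in the thermodynamic limit. By the Cauchy-Schwarz inequality,

$$\Big|\sum_{|\mathbf k|\le K}v_{\mathbf k\uparrow}\Big|=\Big|g_0\int\langle\psi^\dagger_{<\uparrow}\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow\rangle\Big|\le\mathcal V\,\frac{\sqrt{\mathcal C}}m\sqrt{\frac n2\,\frac{K^3}{6\pi^2}} .$$

Adding the other spin gives $f_<\le2N(\sqrt{\mathcal C}/m)(K/k_F)^{3/2}$. The second bound in Eq. (S.7), applied to $D_<$, then proves Eq. (7). The lattice spacing does not appear explicitly in the result.

**Hubbard layers.** Summing Eq. (S.8) over all modes gives $f=-4U\big(\langle n_\uparrow n_\downarrow\rangle-\langle n_\uparrow\rangle\langle n_\downarrow\rangle\big)$ per site, for either sign of $U$. Together with Eq. (S.7), this proves Eq. (8).

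## S.5 Optical link in a three-dimensional gas

### Flash protocol

Let $\Omega$ be the set of configurations in which no two atoms coincide. We assume that $H$ conserves the atom number and that its domain contains the antisymmetric functions in $C_c^\infty(\Omega)$. On these functions it acts as $-\sum_j\nabla_j^2/2m+V$, with $V$ locally bounded on $\Omega$. Zero-range models in a smooth trap have this form at every scattering length, because their interaction is a boundary condition at coinciding positions.

Take $\mathbf d$ along $x$ and longer than the extent of L in that direction. Let $w$ be the indicator function of ${\rm L}\cup{\rm R}$. A flash multiplies the wave function by

$$\exp\Big[-2i\epsilon\sum_jw(\mathbf r_j)\cos(Qx_j+\theta)\Big].$$

One cycle consists of two flashes with phases $\theta_1$ and $\theta_2$, separated by $t_f=md/Q$. We choose $e^{i(\theta_2-\theta_1)}=s\,e^{i\varphi/2}$ and let $Q\to\infty$ through values with $Qd\equiv\pi\pmod{4\pi}$.

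An atom with $|p_x-\nu Q|<Q/2$ belongs to diffraction order $\nu$. After each cycle, the atoms with $\nu\neq0$ are counted and removed.

### Flight between the flashes

We need a form of the impulse approximation (23) that is valid for zero-range forces. Give atom $j$ an integer label $\nu_j$. Consider families $\Phi=(\Phi_{\boldsymbol\nu})$ that are antisymmetric under joint exchange of position, spin and label, with $\|\Phi\|_1=\sum_{\boldsymbol\nu}\|\Phi_{\boldsymbol\nu}\|<\infty$. Define

$$\mathcal E_Q\Phi=\sum_{\boldsymbol\nu}e^{iQ\sum_j\nu_jx_j}\Phi_{\boldsymbol\nu},\qquad(G\Phi)_{\boldsymbol\nu}=(-i)^{\sum_j\nu_j^2}\,\Phi_{\boldsymbol\nu}(\{\mathbf r_j-\nu_j\mathbf d\}).$$

We claim that

$$\lim_{Q\to\infty}\big\|e^{-iHt_f}\mathcal E_Q\Phi-\mathcal E_QG\Phi\big\|=0. \tag{S.9}$$

Both vectors have norm at most $\|\Phi\|_1$, so it suffices to treat a dense set of families. We take those with finitely many components, each smooth and compactly supported where the transverse positions $(y_j,z_j)$ are all distinct. They are dense because the excluded configurations form a closed set of measure zero. For such a family, set

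$$\Psi_t=\sum_{\boldsymbol\nu}e^{i\sum_j(Q\nu_jx_j-Q^2\nu_j^2t/2m)}\,\Phi_{\boldsymbol\nu}(\{\mathbf r_j-\nu_j\mathbf d\,t/t_f\}).$$

Translations along $x$ keep the transverse positions distinct. For $0\le t\le t_f$, the support of $\Psi_t$ therefore stays in a compact subset of $\Omega$ that does not depend on $Q$.

In $(H-i\partial_t)\Psi_t$, the terms proportional to $Q$ and $Q^2$ cancel. What remains is $-\sum_j\nabla_j^2/2m+V$ acting on the translated envelopes. Its norm is bounded by a constant $c_\Phi$ independent of $Q$. Duhamel's formula gives

$$\|e^{-iHt_f}\Psi_0-\Psi_{t_f}\|\le c_\Phi t_f\to0 .$$

Since $\Psi_0=\mathcal E_Q\Phi$ and $\Psi_{t_f}=\mathcal E_QG\Phi$, this proves Eq. (S.9).

A flash acts exactly on each labelled atom as $\exp[-i\epsilon w(e^{i\theta}A+e^{-i\theta}A^\dagger)]$, where $A$ raises $\nu$ by one. This map is bounded in $\|\cdot\|_1$. Each envelope has vanishing weight at $|p_x|\ge Q/2$ as $Q\to\infty$, so the final momentum measurement reads the labels with vanishing error.

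In the limit, a cycle is therefore a one-body unitary followed by removal of the atoms with $\nu\ne0$. The convergence extends to mixed states and to any finite number of cycles, because all the operations are linear contractions in trace norm.

### Current read from the ejected atoms

Define the one-atom operator $(u\phi)(\mathbf r)=w(\mathbf r)w(\mathbf r+\mathbf d)\phi(\mathbf r+\mathbf d)$. Its second quantization is $D$. Adding the paths through $\nu=0,\pm1$, the amplitude to end a cycle in $\nu=0$ is

$$1-2\epsilon^2w+i\epsilon^2s\left(e^{i\varphi/2}u+e^{-i\varphi/2}u^\dagger\right)+O(\epsilon^4). \tag{S.10}$$

An initial orbital $\phi$ ends in $\nu=\pm1$ with amplitude

$$-i\epsilon\left[e^{\pm i\theta_2}(w\phi)(\mathbf r)-i\,e^{\pm i\theta_1}(w\phi)(\mathbf r\mp\mathbf d)\right]+O(\epsilon^3).$$

The mean numbers of ejected atoms are therefore

$$N_\pm=2\epsilon^2\langle N_{\rm L}+N_{\rm R}\mp sS\rangle+O(\epsilon^4). \tag{S.11}$$

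By Eq. (S.10), the state of the remaining atoms changes as

$$\rho\to\rho+2i\epsilon^2s\,[C,\rho]+\epsilon^2\mathcal L\rho+O(\epsilon^4),$$

where the one-body loss term $\mathcal L$ depends on neither $s$ nor $\varphi$.

Now apply cycles at times $t_n=n\,\delta t$, with $\epsilon^2=J\delta t$ and $s=s(t_n)$, and average over the signs. Through order $J^2$, the loss enters $N_--N_+$ multiplied by a single factor $s(t_n)$, so it averages to zero. The unperturbed term $\langle S\rangle$ vanishes for the same reason. Through this order, the imbalance in cycle $n$ obeys

$$\frac{\overline{N_--N_+}}{4\,\delta t}=2J^2\,\delta t\sum_{n'<n}e^{-\gamma(t_n-t_{n'})}\,i\langle[S(t_n-t_{n'}),C]\rangle+O(J^2\delta t).$$

The right side is a Riemann sum of a bounded continuous function. It converges to the leading term of Eq. (S.2) as $\delta t\to0$ at fixed $t_n$. The beam imbalance thus measures $I_c(\gamma)$ for every $\gamma>0$.

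## S.6 BCS and BEC limits

As a check, take two reservoirs in the mean-field ground state, with quasiparticle energies $E_{\mathbf k}$. The operator $D$ creates one quasiparticle in each reservoir. For each $\mathbf k$ and spin, the excitation energy is $2E_{\mathbf k}$ and $D_{0b}D_{b0}=\Delta^2/4E_{\mathbf k}^2$. Equation (S.3) gives

$$\Pi(\gamma)=2\sum_{\mathbf k}\frac{\Delta^2}{E_{\mathbf k}(4E_{\mathbf k}^2+\gamma^2)},\qquad\frac1{2\pi}\int_0^\infty\Pi\,d\gamma=\sum_{\mathbf k}\frac{\Delta^2}{4E_{\mathbf k}^2}.$$

The last expression is the known mean-field condensate number (24).

At weak coupling, the sum becomes $N_F\int d\xi$ with $E=\sqrt{\xi^2+\Delta^2}$. This gives $\Pi(0)=N_F$ and $N_c=\pi N_F\Delta/4$.

For dilute dimers with scattering length $a_s$, put $x=ka_s$. Then $2E_{\mathbf k}=E_b(1+x^2)$, and the normalized pair distribution is $(4/\pi)\,x^2dx/(1+x^2)^2$. Partial fractions give

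$$\Pi(\gamma)=\frac{16N_c}{\pi E_b}\int_0^\infty\frac{x^2\,dx}{(1+x^2)\left[(1+x^2)^2+y^2\right]}=\frac{8N_c}{E_b}\,\frac{\mathrm{Re}\sqrt{1+iy}-1}{y^2},$$

which is Eq. (6). Substituting $y=\sinh2z$ and integrating by parts,

$$\int_0^\infty\frac{\mathrm{Re}\sqrt{1+iy}-1}{y^2}\,dy=\int_0^\infty\frac{dz}{2\cosh z}=\frac\pi4 .$$

Hence $\int_0^\infty\Pi\,d\gamma=2\pi N_c$, in agreement with Eq. (5).
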